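\documentclass[11pt]{article}
\usepackage[letterpaper,hmargin=1in,vmargin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RE}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title{Optimal Approximation of Self-Polar Bodies by Self-Polar Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how economically a convex body can be approximated when the approximation must inherit the body's self-duality. We show that, for constant $d$, every self-dual cone in $\RE^{d+1}$ lies within spherical Hausdorff distance $\eps$ of a self-dual polyhedral cone having $O(1/\eps^{(d-1)/2})$ faces of all dimensions. The same bound holds for approximating symplectically self-polar bodies in $\RE^d$ by symplectically self-polar polytopes. These bounds are optimal in the worst case, even without the self-duality requirement. Furthermore, for each individual body, the number of flags that we use is within a polylogarithmic factor of the minimum over all approximating polytopes. In particular, Han's conjecture on spherical bodies of constant width $\pi/2$ holds in every dimension with the best possible rate, and the density question raised by Berezovik has a positive answer.

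We displace a sample of boundary points by an odd function of the logarithm of their Macbeath volumes. This confines the interaction between the resulting polytope and its polar, so that the polytope can be completed to a self-polar one without increasing the order of the bound.
\end{abstract}

\section{Introduction} \label{s:intro}

Polarity is among the most basic operations on convex sets, and the sets that it preserves arise in optimization, graph coloring, and symplectic geometry. A closed convex cone is \emph{self-dual} if it consists of exactly those vectors whose inner product with each of its members is nonnegative~\cite{BaF76}. Orthants, the Lorentz cone, and the cone of positive semidefinite matrices are familiar examples. The sections of self-dual cones by the unit sphere are precisely the spherical bodies of constant width $\pi/2$ (see~\cite{HaN17,Han24b}).

Such cones can also be described by convex bodies. For a convex body $K \subset \RE^d$ with the origin $O$ in its interior, let $K^\circ = \{y : \ang{x,y} \le 1 \text{ for all } x \in K\}$ denote its polar. We say that $K$ is \emph{self-polar} if $K^\circ = TK$, where $T$ is one of the following two maps.
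\begin{itemize}
\item $T = -I$. These \emph{negatively self-polar} bodies are cross sections of self-dual cones in $\RE^{d+1}$. Lov\'asz~\cite{Lov83} used polytopes of this kind to study the chromatic numbers of spheres, and Jensen~\cite{Jen19} investigated them systematically.
\item $T = J$, where $d$ is even and $J$ is the standard complex structure, so that $J$ is orthogonal and $J^2 = -I$. These \emph{symplectically self-polar} bodies were studied by Berezovik and Karasev~\cite{BeK22} in connection with Mahler's conjecture. For $d = 2$ their boundaries are Radon curves.
\end{itemize}
We call $Q$ an \emph{$\eps$-approximation} of $K$ if $e^{-\eps} K \subseteq Q \subseteq e^{\eps} K$. Our question is whether a self-polar body has a self-polar $\eps$-approximating polytope (for the same $T$), and how complex this polytope must be.

Without the self-polarity requirement, the answer is well understood. For a well-centered body, $O(1/\eps^{(d-1)/2})$ facets suffice by a result of Dudley~\cite{Dud74}, and the same number of vertices suffices by a result of Bronshteyn and Ivanov~\cite{BrI76}. Arya, Arya, da Fonseca, and Mount~\cite{AAFM22} proved this bound for the total number of faces, removing a polylogarithmic factor from~\cite{AFM17}. None of these constructions respects self-polarity.

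Much less is known once the requirement is imposed. Lassak~\cite{Las22} and Han~\cite{Han24a} gave approximation theorems for bodies of constant width other than $\pi/2$ on the two-dimensional sphere. Han~\cite{Han24a} conjectured that, in every dimension, spherical bodies of constant width $\pi/2$ are limits of spherical polytopes of that width, and later proved the two-dimensional case~\cite{Han24b}. Jensen~\cite{Jen19} described a way to enlarge a polytope that is contained in the image of its polar to a self-polar one. In the symplectic case, Berezovik~\cite{Ber23} proposed a procedure for generating self-polar polytopes and observed that its termination would imply their density, but he left this open. We are not aware of any earlier bound on the size of self-polar approximations in general dimension.

The difficulty in obtaining such a bound is that a self-polar polytope cannot be specified by a freely chosen sample. Each vertex forces a facet, these facets create new vertices, and those force further facets. A single passage from facets to vertices can raise their number to the power $\lfloor d/2 \rfloor$~\cite{McM70}, and here the passage must be made repeatedly.

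We show that, nonetheless, self-polarity costs nothing in the worst-case order of growth. We state our results in terms of flags. A \emph{flag} of a $d$-polytope is a chain of faces $F_0 \subset \dots \subset F_{d-1}$ with $\dim F_i = i$. Every nonempty proper face belongs to a flag, so a bound on flags also bounds the total number of faces.

\begin{theorem} \label{thm:main}
Let $d \ge 2$ and $\alpha \ge 1$ be constants, and let $K \subset \RE^d$ be a self-polar convex body with $-K \subseteq \alpha K$. For every $\eps > 0$ below a threshold depending only on $d$ and $\alpha$, there is a self-polar polytope $Q$ that $\eps$-approximates $K$ and has $O(1/\eps^{(d-1)/2})$ flags.
\end{theorem}

Symplectically self-polar bodies are centrally symmetric, so for them $\alpha = 1$. For cones, the centering condition can always be arranged, and we obtain the following.

\begin{corollary} \label{cor:cones}
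Let $d \ge 2$ be a constant. For every self-dual cone in $\RE^{d+1}$ and every $\eps > 0$ below a threshold depending only on $d$, there is a self-dual polyhedral cone with $O(1/\eps^{(d-1)/2})$ faces such that the sections of the two cones by the unit sphere are within Hausdorff distance $\eps$.
\end{corollary}

The bound cannot be improved. The Euclidean unit ball is self-polar for both choices of $T$. For each unit vector, an $\eps$-approximation of the ball must have a vertex within angle $O(\sqrt{\eps})$ of it, and so it has $\Omega(1/\eps^{(d-1)/2})$ vertices. Other bodies may be much easier to approximate, and our construction adapts to this.

\begin{theorem} \label{thm:instance}
There is a constant $k$, depending only on $d$, with the following property. If $K$ has an $\eps$-approximating polytope with $\Phi$ flags, self-polar or not, then the polytope $Q$ of Theorem~\ref{thm:main} has $O(\Phi \log^k (1/\eps))$ flags.
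\end{theorem}

\subsection*{Overview of Methods}

We first describe how to obtain a self-polar polytope if size is of no concern. Write $P^\# = T^{-1} P^\circ$, so that self-polarity means $P = P^\#$. Start with a polytope $P$ close to $K$ that satisfies $P \subseteq P^\#$. Cover space by a constant number of narrow sectors. For each sector in turn, add to the current polytope the part of its $\#$-dual that lies in that sector. After one pass, the polytope is self-polar. This elementary step is in the spirit of the completions in~\cite{Jen19,Ber23}, and it already yields density. The substance of this paper is the control of its complexity.

All intermediate polytopes have their boundaries in the \emph{gap} between $P$ and $P^\#$. Each point of the gap defines a hyperplane by polarity. If this hyperplane meets the gap only in a small neighborhood, then new vertices are determined by few old ones, and the blowup in complexity is local. This is the principle behind the witness-collector method of Devillers, Glisse, Goaoc, and Thomasse~\cite{DGGT16}. Here it must hold simultaneously for all polytopes in the gap and for their polars.

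We measure locality with Macbeath regions at depth $\eps$. The \emph{type} $\tau$ of such a region is the logarithm of its volume, normalized so that the regions of a Euclidean ball have type $O(1)$. We use three ideas from Arya, Arya, da Fonseca, and Mount~\cite{AAFM22}. Corresponding caps of a body and its polar have reciprocal volumes. As a consequence, the number of regions of type $\tau$ decays exponentially in $|\tau|$. Finally, regions can be separated by placing them, according to volume, in layers whose thicknesses have a bounded sum. (See also~\cite{AFM23,ArM26} for further results on polarity and coverings.) We prove the versions that we need from scratch, working in the cone over $K$.

To these we add three ingredients. The first is a stability form of reciprocity: among the regions near a supporting hyperplane, those of nearly the largest possible volume are close to one another. The second is a layering that is compatible with polarity. Since polarity reverses the sign of the type, we displace points radially by an \emph{odd} function of the type. The gap then has two-sided control, and a hyperplane of type $\tau$ meets it in a number of regions that is only polynomial in $|\tau|$. The third is the observation that such polynomial bounds survive every round of the completion. The exponential decay then absorbs them, whatever their degree.

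Section~\ref{s:prelim} sets up the geometry. Section~\ref{s:conj} develops reciprocity and its stability form, and Section~\ref{s:volumes} counts regions by type. The construction and the proofs of the main results appear in Section~\ref{s:complexity}, and Section~\ref{s:conclusion} lists some open problems.

\section{Geometric Preliminaries} \label{s:prelim}

Throughout, $K$ is as in Theorem~\ref{thm:main}, $\eps$ is sufficiently small, and $D = d+1$. Logarithms are natural. Hidden constant factors depend only on $d$ and $\alpha$, and hidden exponents depend only on $d$. Let $\|x\|_K = \min\{t \ge 0 : x \in tK\}$ denote the gauge of $K$. A \emph{symmetric} set is one that is centrally symmetric about the origin.

We use three classical facts (see~\cite{Joh48,Sch14}). First, by John's theorem, a symmetric convex body $X \subset \RE^n$ satisfies $E \subseteq X \subseteq \sqrt{n}\,E$ for some symmetric ellipsoid $E$. Hence $\vol(X) \vol(X^\circ) = \Theta(1)$ for constant $n$. Second, if $g$ is the centroid of an $n$-dimensional convex body and $x$ is a point of the body, then so is $g + (g-x)/n$. Third, by Brunn's theorem, the central section is largest among parallel hyperplane sections of a symmetric convex body. The last of these has the following consequence.

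\begin{lemma} \label{lem:ratio}
Let $X \subseteq Y$ be symmetric convex bodies in $\RE^D$ with $\vol(X) \ge \eta \vol(Y)$. Then $(\eta/D) Y \subseteq X$.
\end{lemma}

\begin{proof}
Fix a unit vector. Let $h_X$ and $h_Y$ be the support values of the bodies in this direction, and let $\sigma$ be the area of the central section of $Y$ orthogonal to it. By Brunn's theorem, $\vol(X) \le 2 h_X \sigma$. Since $Y$ contains two cones of height $h_Y$ over this section, $\vol(Y) \ge 2 h_Y \sigma / D$. Thus $h_X \ge (\eta/D) h_Y$ in every direction.
\end{proof}

\subsection{Polarity and the Lifted Cone}

Define $b(x,y) = \ang{x,Ty}$ and, for $X \subseteq \RE^d$,
\[
    X^\# ~ = ~ \{ y : b(x,y) \le 1 \text{ for all } x \in X \} ~ = ~ T^{-1} X^\circ .
\]
This operation reverses inclusions, and $K^\# = K$. The form $b$ is symmetric if $T = -I$ and antisymmetric if $T = J$. In the latter case $K = (JK)^\circ = J^2 K = -K$, and all the polytopes that we build will be symmetric as well. Under this convention, $X^{\#\#} = X$ for every convex body $X$ with the origin in its interior.

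We have $\vol(K) = O(1)$. Indeed, the symmetric body $K_0 = K \cap (-K)$ satisfies $K \subseteq \alpha K_0$ and $K^\circ \subseteq K_0^\circ$, so $\vol(K)^2 = \vol(K)\vol(K^\circ) \le \alpha^d \vol(K_0) \vol(K_0^\circ)$.

It is convenient to work one dimension higher. Define the cone
\[
    \CC ~ = ~ \{ (x,t) \in \RE^d \times \RE : \|x\|_K \le t \}
\]
and the bilinear form $[(x,t),(y,t')] = tt' - b(x,y)$. The matrix of this form is orthogonal. Since $K^\circ = TK$, we have $\max_{x \in K} b(x,y) = \|y\|_K$ and $\max_{y \in K} b(x,y) = \|x\|_K$. Therefore
\begin{equation} \label{eq:selfdual}
    \CC ~ = ~ \{ q : [p,q] \ge 0 \text{ for all } p \in \CC \} ~ = ~ \{ p : [p,q] \ge 0 \text{ for all } q \in \CC \}.
\end{equation}
We write $p \preceq q$ if $q - p \in \CC$. On $\CC \times \CC$, the form is monotone in each argument with respect to this order. Let $o = (O,1)$, which is an interior point of $\CC$.

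\subsection{Macbeath Regions and the Thompson Metric}

For $p \in \interior \CC$, let
\[
    M(p) ~ = ~ \{ z : -p \preceq z \preceq p \} \qquad \text{and} \qquad v(p) ~ = ~ \vol(M(p)).
\]
The set $M(p)$ is a symmetric convex body in $\RE^D$. Its translate $p + M(p) = \CC \cap (2p - \CC)$ is the \emph{Macbeath region} of $\CC$ at $p$. The function $v$ is monotone with respect to $\preceq$ and homogeneous of degree $D$.

The \emph{Thompson metric}~\cite{Tho63} on $\interior \CC$ is
\[
    \rho(p,q) ~ = ~ \min \{ R \ge 0 : e^{-R} p \preceq q \preceq e^{R} p \}.
\]
By monotonicity, moving $p$ a distance $R$ changes $v(p)$ by a factor of at most $e^{DR}$. It changes $[p,q]$ and $[q,p]$, for $q \in \CC$, by a factor of at most $e^R$. A set is \emph{$\theta$-separated} if its pairwise distances are at least $\theta$.

\begin{lemma} \label{lem:packing}
Let $0 < \theta \le 1$. The sets $q + (\theta/4) M(q)$, for $q$ in a $\theta$-separated set, are pairwise disjoint. A $\theta$-separated subset of a ball of radius $R$ has at most $(8 e^{2R} / \theta)^D$ points.
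\end{lemma}

\begin{proof}
Each point of $q + (\theta/4) M(q)$ lies between $(1-\theta/4) q$ and $(1+\theta/4) q$ in the order $\preceq$. Its distance from $q$ is therefore less than $\theta/2$, which gives disjointness. If $\rho(p,q) \le R$, then this set lies in $M(2e^R p)$ and has volume at least $(\theta e^{-R}/4)^D v(p)$. Comparing volumes gives the bound.
\end{proof}

We transfer these notions to the boundary of $K$. For $u, w \in \bd K$, define
\[
    p_u ~ = ~ (u, 1+\eps), \qquad
    \rho(u,w) ~ = ~ \rho(p_u,p_w), \qquad
    \tau(u) ~ = ~ \log \frac{v(p_u)}{\eps^{D/2}} .
\]
We call $\tau(u)$ the \emph{type} of $u$. Note that $|\tau(u) - \tau(w)| \le D \rho(u,w)$. If $T = J$, then the map $u \mapsto -u$ preserves both distances and types.

For $x,y \in K$, define the \emph{slack} $s(x,y) = 1 - b(x,y)$, which is nonnegative. For boundary points we have
\begin{equation} \label{eq:slack}
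    [p_w,p_u] ~ = ~ s(w,u) + 2\eps + \eps^2 .
\end{equation}
Let $\Lambda = 8(d+3)$. We say that $w$ \emph{faces} $u$ if $[p_w,p_u] \le \Lambda \eps$. Informally, $w$ lies in a cap of width $O(\eps)$ whose normal is $Tu$.

\section{Conjugate Regions} \label{s:conj}

This section relates the volumes of Macbeath regions at points that face each other. We begin in the cone. Part~(b) of the next lemma is a conic form of the reciprocal relation of~\cite{AAFM22}, and part~(c) is its stability form.

\begin{lemma} \label{lem:conjugate}
For each $q \in \interior \CC$ there is a point $q^* \in \interior \CC$ with $[q^*,q] = 1$ and the following properties.
\begin{enumerate}[label=(\alph*)]
\item Every $p \in \CC$ satisfies $p \preceq D\,[p,q]\, q^*$.
\item $v(q^*) v(q) = \Theta(1)$, and $v(p) v(q) = O([p,q]^D)$ for every $p \in \interior \CC$.
\item If $p \in \interior \CC$, $L \ge 0$, and $v(p) v(q) \ge e^{-L} [p,q]^D$, then $\rho(p, [p,q]\, q^*) \le L + O(1)$.
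\end{enumerate}
The same holds with the two arguments of $[\cdot,\cdot]$ exchanged.
\end{lemma}

\begin{proof}
The set $F = \{p \in \CC : [p,q] = 1\}$ is a $d$-dimensional convex body. Let $q^*$ be its centroid. For $p \in F$, the point $q^* + (q^* - p)/d$ lies in $F$, and hence $D q^* - p \in \CC$. Part~(a) follows by scaling.

Let $G = \conv(F \cup (-F))$. By~\eqref{eq:selfdual}, a point $z$ belongs to $M(q)$ if and only if $|[p,z]| \le 1$ for all $p \in F$. Thus $M(q)$ is an orthogonal image of $G^\circ$, and $\vol(G) v(q) = \Theta(1)$. By~(a), $G \subseteq M(D q^*)$, so $v(q^*) v(q) = \Omega(1)$. Any $z \in M(p)$ is the difference of the points $(p+z)/2$ and $(p-z)/2$ of $\CC$, whose sum is $p$. Hence $M(p) \subseteq [p,q]\, G$, and $v(p) v(q) = O([p,q]^D)$. Taking $p = q^*$ completes the proof of~(b).

For~(c), let $\lambda = [p,q]$. By~(a), $M(p) \subseteq M(D \lambda q^*)$. By~(b) and the hypothesis, the ratio of the volumes of these bodies is at least $c e^{-L}$ for a constant $c > 0$. Lemma~\ref{lem:ratio} shows that $c e^{-L} \lambda q^* \in M(p)$. Therefore $c e^{-L} \lambda q^* \preceq p \preceq D \lambda q^*$.

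The argument applies equally to the exchanged form, since~\eqref{eq:selfdual} holds on both sides.
\end{proof}

In terms of types, this says that the types of facing points have a sum that is bounded above, and that near equality essentially determines one point from the other.

\begin{lemma} \label{lem:facing}
There is a constant $A > 0$ such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item If $w$ faces $u$, then $\tau(w) + \tau(u) \le 2A$.
\item Let $L \ge 0$. For fixed $u$, the set of points $w$ that face $u$ and satisfy $\tau(w) + \tau(u) \ge -L$ has diameter $O(1+L)$. The same is true of the set of such points $u$, for fixed $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $v(p_w) v(p_u) = e^{\tau(w)+\tau(u)} \eps^D$ and $2\eps \le [p_w,p_u] \le \Lambda \eps$. Part~(a) is thus immediate from Lemma~\ref{lem:conjugate}(b). By Lemma~\ref{lem:conjugate}(c), every point $p_w$ in~(b) lies within distance $L + O(1)$ of $\eps\, p_u^*$. The last claim follows from the exchanged version of that lemma.
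\end{proof}

Next, we show that near equality is always attained. We shall need partners whose slack is considerably smaller than $\eps$, and these are available at only a logarithmic cost in type.

\begin{lemma} \label{lem:partner}
For every $u \in \bd K$ and $0 < h \le \eps$, there is a point $w \in \bd K$ such that
\[
    s(w,u) ~ \le ~ d h \qquad \text{and} \qquad \tau(w) + \tau(u) ~ \ge ~ - D \log(\eps/h) - O(1).
\]
In particular, $[p_w,p_u] \le (d+3)\eps$, and $w$ faces $u$.
\end{lemma}

\begin{proof}
Let $q = (u,1+h)$, and write $h q^* = t \cdot (x,1)$ with $x \in K$ and $t > 0$. Then
\[
    h ~ = ~ [h q^*, q] ~ = ~ t\,(s(x,u) + h),
\]
so $t \le 1$. Choose $x_0 \in K$ with $b(x_0,u) = 1$. Then $[(x_0,1),q] = h$, and Lemma~\ref{lem:conjugate}(a) gives $(x_0,1) \preceq D h q^*$. Comparing last coordinates, we find $t \ge 1/D$. Hence $s(x,u) \le dh < 1$, and in particular $x \neq O$.

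Write $x = \lambda w$, where $w \in \bd K$ and $0 < \lambda \le 1$. The product $\lambda\, b(w,u)$ is at least $1 - dh$, and neither factor exceeds $1$. So both are at least $1-dh$. This proves the bound on $s(w,u)$, and it also gives
\[
    h q^* ~ \preceq ~ (x,1) ~ = ~ \lambda (w,1) + (1-\lambda) o ~ \preceq ~ (w,1) + d h\, o ~ \preceq ~ d\, p_w .
\]
Since $q \preceq p_u$, we conclude from Lemma~\ref{lem:conjugate}(b) that
\[
    v(p_w) v(p_u) ~ \ge ~ (h/d)^D v(q^*) v(q) ~ = ~ \Omega(h^D).
\]
Dividing by $\eps^D$ and taking logarithms yields the bound on the types. The final claim follows from~\eqref{eq:slack}.
\end{proof}

\section{Distribution of Types} \label{s:volumes}

Let $N$ be a maximal $1$-separated subset of $\bd K$. It is finite by Lemma~\ref{lem:packing} and compactness. For $a \in N$, define the \emph{cell} $\Gamma_a = \{u \in \bd K : \rho(a,u) \le 1\}$. By maximality, the cells cover $\bd K$.

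In this section we give two bounds on $N$, one for each of our theorems. The first is the counterpart of the volume-sensitive bound of~\cite{AAFM22}, and its proof follows the same plan. Large regions are counted by packing, and small ones are charged to large partners.

\begin{lemma} \label{lem:count}
For every real $j \ge 0$, the number of points $a \in N$ with $|\tau(a)| \ge j$ is $O(e^{-j}/\eps^{(d-1)/2})$.
\end{lemma}

\begin{proof}
The sets $p_a + M(p_a)/4$, for $a \in N$, are disjoint by Lemma~\ref{lem:packing}. A point $(x,t)$ of such a set lies in $\CC$ and satisfies $(x,t) \preceq 2 p_a$, that is, $\|2a - x\|_K \le 2 + 2\eps - t$. Since $2 \le \|2a-x\|_K + \|x\|_K$, it follows that
\[
    \|x\|_K ~ \le ~ t ~ \le ~ \min(3, \|x\|_K + 2\eps).
\]
These inequalities define a region of volume at most $2 \eps \vol(3K) = O(\eps)$. The set belonging to $a$ has volume $4^{-D} e^{\tau(a)} \eps^{D/2}$. Hence, for every real $i$,
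\begin{equation} \label{eq:large}
    |\{ a \in N : \tau(a) \ge i \}| ~ = ~ O\big(e^{-i} / \eps^{(d-1)/2}\big).
\end{equation}

Now consider $a \in N$ with $\tau(a) \le -j$. Apply Lemma~\ref{lem:partner} to $a$ with $h = \eps$, and let $a' \in N$ be such that $\Gamma_{a'}$ contains the resulting point. Then $[p_{a'},p_a] \le e(d+3)\eps$, so $a'$ faces $a$. Also, $\tau(a') + \tau(a) \ge -O(1)$, which implies $\tau(a') \ge j - O(1)$. By Lemmas~\ref{lem:facing}(b) and~\ref{lem:packing}, any one $a'$ arises from only $O(1)$ points $a$. Applying~\eqref{eq:large} with $i = j - O(1)$ completes the proof.
\end{proof}

The second bound compares $N$ with an arbitrary approximating polytope. The use of flag simplices for this purpose follows the work of Vernicos and Walsh~\cite{VeW21} on volume growth in Hilbert geometry.

\begin{lemma} \label{lem:flags}
If $K$ has an $\eps$-approximating polytope with $\Phi$ flags, then $|N| = O(\Phi \log^d(1/\eps))$.
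\end{lemma}

\begin{proof}
The barycentric subdivision splits the boundary of this polytope into $\Phi$ simplices. Fix one of them, with vertices $x_1, \ldots, x_d$. It suffices to show that the cone over it contains $O(\log^d(1/\eps))$ points of $N$.

Let $q_i = (x_i, e^{\eps})$. Then $q_i \in \CC$, and $q_i \preceq (2+2\alpha) o$ because $\|-x_i\|_K \le 2\alpha$. A point $u \in \bd K$ in the cone over the simplex can be written as $u = \lambda \sum_i \mu_i x_i$, where $e^{-\eps} \le \lambda \le e^{\eps}$ and the $\mu_i$ are nonnegative with sum $1$. Thus
\[
    (u, 1+6\eps) ~ = ~ \lambda \sum_i \mu_i q_i + \gamma\, o, \qquad \text{where } \gamma = 1 + 6\eps - \lambda e^{\eps} \in [3\eps, 6\eps].
\]
The left side lies between $p_u$ and $6 p_u$. Since $\eps q_i \preceq (2+2\alpha) \eps\, o$, the right side is within distance $O(1)$ of
\[
    \sum_i (\mu_i + \eps) q_i + \eps\, o.
\]
Classify $u$ by the $d$ integers $\lfloor \log((\mu_i+\eps)/\eps) \rfloor$. There are $O(\log^d(1/\eps))$ classes, and each has diameter $O(1)$. By Lemma~\ref{lem:packing}, each class contains $O(1)$ points of $N$.
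\end{proof}

\section{Combinatorial Complexity} \label{s:complexity}

We now construct the approximation. We first build a polytope $P \subseteq P^\#$ whose gap has the locality property described in the introduction. We then show that polytopes in the gap remain simple under polarity, and finally we complete $P$.

\subsection{Layered Construction}

Define the \emph{rank} of a point $u \in \bd K$ to be $r(u) = r_0 + |\tau(u)|$. Here $r_0 \ge 3$ is a sufficiently large constant depending only on $d$. The constants $c$, $c_1$, and $c_2$ below do not depend on it. Ranks, like types, differ by at most $D$ at points within distance $1$.

For each $a \in N$, let $W_a$ be a maximal $r(a)^{-3}$-separated subset of $\Gamma_a$. By Lemma~\ref{lem:packing},
\begin{equation} \label{eq:sample}
    |W_a| ~ = ~ O(r(a)^{3D}).
\end{equation}
Let $W$ be the union of these sets, together with their negatives if $T = J$. The layers are described by the function
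\[
    \psi(t) ~ = ~ \frac{t}{1+|t|}.
\]
It is odd and strictly increasing, it takes values in $(-1,1)$, and its derivative is $1/(1+|t|)^2$. With $A$ as in Lemma~\ref{lem:facing}, we displace each $w \in W$ to the point
\[
    \widetilde{w} ~ = ~ e^{\eps \psi(\tau(w) - A)}\, w ,
\]
and we let $P$ be the convex hull of these points and the origin. Points with large regions move outward, and points with small regions move inward. If $T = J$, then $P$ is symmetric.

\begin{lemma} \label{lem:inner}
$P \subseteq P^\#$.
\end{lemma}

\begin{proof}
By bilinearity, it suffices to show that $b(\widetilde{w},\widetilde{u}) \le 1$ for $w,u \in W$. This is clear if $b(w,u) \le e^{-2\eps}$. Otherwise $s(w,u) \le 2\eps$, so $w$ faces $u$. By Lemma~\ref{lem:facing}(a), $\tau(w) - A \le -(\tau(u) - A)$. Since $\psi$ is odd and increasing, $\psi(\tau(w) - A) + \psi(\tau(u)-A) \le 0$. Hence $b(\widetilde{w},\widetilde{u}) \le b(w,u) \le 1$.
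\end{proof}

The next lemma shows that $P^\#$ is layered in the same way as $P$, up to a logarithmic shift in type.

\begin{lemma} \label{lem:outer}
There is a constant $c_2$ such that, if $u \in \bd K$ and $e^t u \in P^\#$, then
\[
    t ~ \le ~ \eps\, \psi\big(\tau(u) + c_2 \log r(u)\big).
\]
In particular, $P^\# \subseteq e^{\eps} K$, and $P$ contains the origin in its interior.
\end{lemma}

\begin{proof}
Let $r = r(u)$, and let $w$ be the point given by Lemma~\ref{lem:partner} for $h = \eps/r^3$. By that lemma and Lemma~\ref{lem:facing}(a), $|\tau(w) + \tau(u)| \le c \log r$ for a constant $c$. Choose $a \in N$ with $w \in \Gamma_a$. For large $r_0$,
\[
    r(a) ~ \ge ~ r - c \log r - D ~ \ge ~ r/2 .
\]
Hence there is a point $w' \in W_a$ with $\theta = \rho(w,w') \le 8/r^3 \le 1$. By~\eqref{eq:slack},
\[
    s(w',u) - s(w,u) ~ = ~ [p_{w'},p_u] - [p_w,p_u] ~ \le ~ (e^\theta - 1) \Lambda \eps ~ \le ~ 16 \Lambda \eps / r^3 .
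\]
Thus, for a suitable constant $c_1$, we have
\[
    s(w',u) ~ \le ~ c_1 \eps / r^3 ~ \le ~ 1/2 \qquad \text{and} \qquad A - \tau(w') ~ \le ~ \xi, \quad \text{where } \xi = \tau(u) + c_1 \log r .
\]

Since $e^t u \in P^\#$, we have $b(\widetilde{w'}, e^t u) \le 1$. Taking logarithms and using the fact that $\psi$ is odd,
\[
    t ~ \le ~ \eps\, \psi(A - \tau(w')) - \log(1 - s(w',u)) ~ \le ~ \eps\, \big( \psi(\xi) + 2c_1/r^3 \big).
\]
For large $r_0$ we have $2 + |\xi| \le 2r$. So the derivative of $\psi$ on $[\xi,\xi+1]$ is at least $1/(4r^2)$, which is at least $2c_1/r^3$ if $r_0 \ge 8c_1$. Therefore $t \le \eps \psi(\xi+1)$, and we may take $c_2 = c_1+1$.

The inclusion $P^\# \subseteq e^\eps K$ follows from $\psi < 1$. In particular $P^\circ$ is bounded, so the origin is interior to $P$.
\end{proof}

For $a \in N$, let $Z_a = \{\lambda u : \lambda > 0,\ u \in \Gamma_a\}$. These sets cover $\RE^d \setminus \{O\}$. We call $a' \in N$ a \emph{neighbor} of $a$ if there are points $x \in P^\# \cap Z_{a'}$ and $y \in P^\# \cap Z_a$ with $b(x,y) \ge 1$. The following locality property is the purpose of the layering.

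\begin{lemma} \label{lem:neighbors}
Each $a \in N$ has at most $r(a)^{O(1)}$ neighbors, and each of them has rank $O(r(a))$.
\end{lemma}

\begin{proof}
Let $a'$, $x$, and $y$ be as in the definition. Write $x = e^{t'} w$ and $y = e^{t} u$, where $w \in \Gamma_{a'}$ and $u \in \Gamma_a$. We have $e^{t+t'} b(w,u) \ge 1$, $b(w,u) \le 1$, and $t, t' \le \eps$. It follows that
\[
    t + t' ~ \ge ~ 0 \qquad \text{and} \qquad s(w,u) ~ \le ~ 2\eps .
\]
The second inequality gives $[p_w,p_u] \le 5\eps$, and so $[p_{a'},p_a] \le 5e^2 \eps \le \Lambda \eps$. Thus $w$ faces $u$, and $a'$ faces $a$.

By the first inequality and Lemma~\ref{lem:outer},
\[
    \psi\big(\tau(w) + c_2 \log r(w)\big) + \psi\big(\tau(u) + c_2 \log r(u)\big) ~ \ge ~ 0.
\]
As $\psi$ is odd and strictly increasing, the sum of the two arguments is nonnegative. Let $R = \max(r(w), r(u))$. Together with Lemma~\ref{lem:facing}(a), we obtain
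\[
    -2 c_2 \log R ~ \le ~ \tau(w) + \tau(u) ~ \le ~ 2A .
\]
For large $r_0$, this gives $|r(w) - r(u)| \le |\tau(w) + \tau(u)| \le R/2$, and so $R \le 2 r(u)$. Passing to the centers of the cells,
\[
    r(a') ~ = ~ O(r(a)) \qquad \text{and} \qquad \tau(a') + \tau(a) ~ \ge ~ -O(\log r(a)).
\]
By Lemma~\ref{lem:facing}(b), the neighbors of $a$ form a set of diameter $O(\log r(a))$. They are $1$-separated, so Lemma~\ref{lem:packing} bounds their number by $r(a)^{O(1)}$.
\end{proof}

\subsection{Polytopes in the Gap}

We say that a polytope $Q$ is \emph{admissible} if $P \subseteq Q \subseteq P^\#$ and, in the case $T = J$, it is symmetric. If $Q$ is admissible, then so is $Q^\#$. We say that a polytope is \emph{$k$-sparse} if, for every $a \in N$, it has at most $r(a)^k$ vertices in $Z_a$. Since ranks are at least $3$, constant factors can be absorbed into the exponent.

The polytope $P$ is admissible and $O(1)$-sparse. To see the latter, consider a vertex $\widetilde{w} \in Z_a$. Then $w \in W_{a'}$ for some $a'$ within distance $2$ of $a$, or else $T = J$ and $-w \in W_{a'}$ for some $a'$ within distance $2$ of $-a$. There are $O(1)$ such points $a'$, each of rank $O(r(a))$, and~\eqref{eq:sample} applies to each.

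The next lemma shows that sparsity is preserved by the operations used in the completion, and that it controls the number of flags.

\begin{lemma} \label{lem:sparse}
For every $k$ there is a $k'$, depending only on $k$ and $d$, such that the following hold for every admissible $k$-sparse polytope $Q$.
\begin{enumerate}[label=(\alph*)]
\item If $U$ is a convex cone defined by at most $2d$ homogeneous linear inequalities, then $Q^\# \cap U$ is $k'$-sparse.
\item $Q$ has at most $\sum_{a \in N} r(a)^{k'}$ flags.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a \in N$, let $V_a$ be the set of vertices $x$ of $Q$ such that $b(x,y) = 1$ for some $y \in Q^\# \cap Z_a$. Both $Q$ and $Q^\#$ lie in $P^\#$, so each such $x$ belongs to $Z_{a'}$ for a neighbor $a'$ of $a$. By Lemma~\ref{lem:neighbors} and sparsity, $|V_a| \le r(a)^{k''}$, where $k''$ depends only on $k$ and $d$.

The polytope $Q^\# \cap U$ is defined by the inequalities of $U$ and the inequalities $b(x,y) \le 1$, where $x$ ranges over the vertices of $Q$. Each of its vertices is the unique solution of $d$ tight constraints. For a vertex in $Z_a$, these constraints come from $U$ or from $V_a$. So there are at most $(|V_a| + 2d)^d$ such vertices, which proves~(a).

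Consider a flag $F_0 \subset \dots \subset F_{d-1}$ of $Q$. The facet $F_{d-1}$ equals $\{x \in Q : b(x,y) = 1\}$ for a vertex $y$ of $Q^\#$. If $y \in Z_a$, then all the vertices of this facet belong to $V_a$. Let $x_0$ be the vertex $F_0$, and for $i \ge 1$ let $x_i$ be a vertex of $F_i$ that is not in $F_{i-1}$. The sequence $(x_0, \ldots, x_{d-1})$ determines the flag, since $F_i$ is the intersection of $Q$ with the affine hull of $x_0, \ldots, x_i$. Thus $Q$ has at most $\sum_a |V_a|^d$ flags, which proves~(b).
\end{proof}

\subsection{Self-Polar Completion}

We now define the sectors. Each must be narrow enough that all of its relevant points can be added at once.

\begin{lemma} \label{lem:sectors}
There are sets $U_1, \ldots, U_m$ covering $\RE^d$, with $m$ depending only on $d$, such that $b(x,y) \le 1$ for all $x,y \in U_i \cap 2K$. Each $U_i$ is a union of at most two convex cones, each defined by at most $2d$ homogeneous linear inequalities. If $T = J$, then each $U_i$ is symmetric.
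\end{lemma}

\begin{proof}
If $T = -I$, we take the $2^d$ closed orthants. Within an orthant, $b(x,y) = -\ang{x,y} \le 0$.

Suppose that $T = J$. By John's theorem, there is a symmetric parallelepiped $\Pi$ with $\Pi/d \subseteq K \subseteq \Pi$. Subdivide each facet of $\Pi$ by a regular grid with $\ell = 8d^2$ parts per side. For each grid cell, form the union of the cones over the cell and over its negative.

Let $x$ and $y$ be points of $2K$ in such a set. Then $x = \lambda x'$ and $y = \mu y'$, where $x'$ and $y'$ lie in the same grid cell and $|\lambda|, |\mu| \le 2$. We have $\|x'\|_K \le d$ and $\|y' - x'\|_K \le 2d/\ell$. Since $b(x',x') = 0$ and $K$ is symmetric,
\[
    |b(x,y)| ~ \le ~ 4\, |b(x', y'-x')| ~ \le ~ 4\, \|x'\|_K \|y'-x'\|_K ~ \le ~ 8d^2/\ell ~ = ~ 1. \qedhere
\]
\end{proof}

Starting from $Q_0 = P$, define
\[
    Q_i ~ = ~ \conv\big( Q_{i-1} \cup (Q_{i-1}^\# \cap U_i) \big) \qquad \text{for } 1 \le i \le m.
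\]

\begin{lemma} \label{lem:completion}
The polytope $Q_m$ is admissible, self-polar, and $O(1)$-sparse.
\end{lemma}

\begin{proof}
We show by induction that $Q_i$ is an admissible $O(1)$-sparse polytope with $Q_i \subseteq Q_i^\#$. We have already seen this for $i = 0$. Let $i \ge 1$, and let $X = Q_{i-1}^\# \cap U_i$. This is a union of at most two polytopes, and it is symmetric if $T = J$.

We claim that $b(x,y) \le 1$ for all $x,y \in Q_{i-1} \cup X$. If $x \in Q_{i-1}$, this holds because $y \in Q_{i-1}^\#$. If $y \in Q_{i-1}$, it follows from the previous case, since $b(x,y) = b(y,x)$ when $T = -I$ and $b(x,y) = b(y,-x)$ when $T = J$. If $x,y \in X$, it follows from Lemma~\ref{lem:sectors}, since $X \subseteq P^\# \subseteq 2K$.

By bilinearity, $Q_i \subseteq Q_i^\#$. Hence $P \subseteq Q_i \subseteq Q_i^\# \subseteq P^\#$, and $Q_i$ is admissible. Each vertex of $Q_i$ is a vertex of $Q_{i-1}$ or of one of the polytopes forming $X$. So $Q_i$ is $O(1)$-sparse by Lemma~\ref{lem:sparse}(a). The exponent grows in each round, but the number of rounds depends only on $d$.

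Finally, the polytopes $Q_i$ are increasing, so for every $i$,
\[
    Q_m^\# \cap U_i ~ \subseteq ~ Q_{i-1}^\# \cap U_i ~ \subseteq ~ Q_i ~ \subseteq ~ Q_m .
\]
As the sectors cover $\RE^d$, we have $Q_m^\# \subseteq Q_m$. Thus $Q_m^\# = Q_m$, that is, $Q_m^\circ = T Q_m$.
\end{proof}

\subsection{Polytope Approximation}

It remains to verify the error bound and to sum the local bounds over all cells.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:instance}]
Let $Q = Q_m$. By Lemma~\ref{lem:outer}, $Q \subseteq P^\# \subseteq e^{\eps} K$. Taking duals, $Q = Q^\# \supseteq e^{-\eps} K$. So $Q$ is a self-polar $\eps$-approximation of $K$.

By Lemmas~\ref{lem:completion} and~\ref{lem:sparse}(b), $Q$ has at most $\sum_{a \in N} r(a)^{k}$ flags, where $k$ depends only on $d$. Group the points of $N$ by $j = \lfloor |\tau(a)| \rfloor$. Lemma~\ref{lem:count} gives
\[
    \sum_{a \in N} r(a)^k
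        ~ = ~ O\bigg( \frac{1}{\eps^{(d-1)/2}} \sum_{j \ge 0} (r_0 + j + 1)^k e^{-j} \bigg)
        ~ = ~ O\bigg( \frac{1}{\eps^{(d-1)/2}} \bigg),
\]
which proves Theorem~\ref{thm:main}.

For any $a \in N$, the set counted in Lemma~\ref{lem:count} with $j = |\tau(a)|$ is nonempty, and therefore $r(a) = O(\log(1/\eps))$. The same sum is thus $O(|N| \log^k(1/\eps))$. Theorem~\ref{thm:instance} now follows from Lemma~\ref{lem:flags}, with exponent $k+d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cones}]
Let $\mathcal{S} \subset \RE^{d+1}$ be a self-dual cone. Let $g$ be the point closest to the origin in the convex hull of the unit vectors of $\mathcal{S}$. By Carath\'eodory's theorem, $g$ is a convex combination of $d+2$ such vectors. Their inner products are nonnegative, so $\|g\|^2 \ge 1/(d+2)$. By the choice of $g$, every unit vector $z \in \mathcal{S}$ satisfies $\ang{g,z} \ge \|g\|^2$.

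Rotate so that $g/\|g\| = (O,1)$. Then $\mathcal{S}$ is the cone over $K \times \{1\}$ for a convex body $K \subset \RE^d$ lying in the ball of radius $\sqrt{d+1}$ about $O$. Self-duality says that $y \in K$ if and only if $1 + \ang{x,y} \ge 0$ for all $x \in K$. That is, $K = -K^\circ$. It follows that $K$ contains the ball of radius $1/\sqrt{d+1}$ about $O$, and so $-K \subseteq (d+1) K$.

Apply Theorem~\ref{thm:main} with $T = -I$ and $\alpha = d+1$. Since $Q = -Q^\circ$, the cone over $Q \times \{1\}$ is self-dual. The Hausdorff distance between $Q$ and $K$ is $O(\eps)$, and central projection from $\RE^d \times \{1\}$ to the unit sphere does not increase distances. Scaling $\eps$ by a constant factor completes the proof.
\end{proof}

\section{Conclusion and Open Problems} \label{s:conclusion}

We have determined the worst-case complexity of approximating self-dual cones and symplectically self-polar bodies within their own classes. In both cases it is $\Theta(1/\eps^{(d-1)/2})$, whether one counts vertices, faces, or flags. For any individual body, self-polarity increases the number of flags by at most a polylogarithmic factor.

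Several questions remain. The exponent of sparsity grows in each round of the completion, and so our constants depend very poorly on $d$. It would be interesting to find a construction with a constant factor of $d^{O(d)}$. We also do not know whether the polylogarithmic factor in Theorem~\ref{thm:instance} can be replaced by a constant.

One can consider the equation $K^\circ = TK$ for other orthogonal maps $T$, as in~\cite{Jen19}. Sections~\ref{s:conj} and~\ref{s:volumes} apply to any such $T$, but Lemma~\ref{lem:sectors} relies on the fact that $b(x,x) \le 0$. Some restriction is necessary, since the unit ball is the only solution when $T = I$. For which maps does the optimal bound hold?

Finally, the polytopes studied by Lov\'asz~\cite{Lov83} are negatively self-polar and also have all their vertices on a sphere centered at the origin. Our completion does not preserve the second property. Can the ball be approximated with optimal complexity by polytopes having both?

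\end{document}
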